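# A short proof of the Lenzhen–Souto theorem on geodesics with few self-intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenzhen and Souto determined the accumulation set of the closed geodesics on a closed hyperbolic surface whose self-intersection number is sublinear in their length. They also estimated its Hausdorff dimension. We give a shorter proof, with explicit constants valid for every surface. A pigeonhole argument replaces geodesic currents, and both dimension bounds follow by integrating a single function.

## 1. The theorem

Let $\Sigma=\Gamma\backslash\mathbb H$ be a closed oriented hyperbolic surface with area $V$ and systole $s$. Geodesics are complete, and we also regard them as subsets of the projective tangent bundle $PT\Sigma$. Two geodesics *cross* if they meet transversally. A geodesic is *simple* if it does not cross itself.

Let $f:\mathbb R_+\to\mathbb R_+$ be nondecreasing. A primitive closed geodesic $\gamma$ is *$f$-simple* if $i(\gamma,\gamma)\le f(\ell(\gamma))$. Put
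$$X_f=\bigcap_{T>0}\overline{\bigcup\{\gamma:\ \gamma\text{ is $f$-simple},\ \ell(\gamma)\ge T\}}\subset PT\Sigma .$$
This set is closed and is a union of geodesics. Let $\mathbb X$ be the union of all geodesics $g$ for which there is a simple geodesic that $g$ does not cross.

**Theorem.**

**(a)** *If $\limsup_{t\to\infty}f(t)/t=\infty$, then $X_f=PT\Sigma$.*

**(b)** *If $f$ is unbounded and $f(t)/t\to0$, then $X_f=\mathbb X$.*

**(c)** *The Hausdorff dimension of $\mathbb X$ satisfies*
$$1<3-4\,\frac sV\ \le\ \dim\mathbb X\ \le\ 3-\frac14\Big(\frac sV\Big)^2 .$$

### Previous work

With unspecified universal constants in place of $4$ and $1/4$, these are Theorems 1.1–1.3 of Lenzhen and Souto [LS]. They extend the work of Birman and Series [BS] on bounded self-intersection number. Other extensions of [BS] are due to Sapir [Sa] and Lejtreger [Le]. Basmajian and Parlier [BP] recently used strip deformations to bound the entropy of proper subsurfaces in terms of genus and systole. For the link with the dimension of $\mathbb X$ they rely on [LS]. I know of no earlier proof of the theorem other than that of [LS].

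### What is new

The proof is new in the following steps.

| Step | In [LS] | Here |
|---|---|---|
| $X_f\subset\mathbb X$ | Geodesic currents and Bonahon's intersection form | Pigeonhole |
| Reduction to limit sets | Crowns of laminations and threefold covers | Area of an ideal polygon |
| Dimension of limit sets | The formula relating dimension to the bottom of the spectrum | Two integrations by parts |
| Isoperimetric inequality | Existence and regularity of Cheeger minimizers, and towers of covers | A direct estimate for every domain |

The lower bound in (c) also improves the bound $2+\sqrt{1-10s/V}$, which [LS] prove when $10s\le V$.

I keep several ideas from [LS]: winding and Dehn twisting to make long curves, approximating laminations by closed curves, and using isoperimetry for the upper bound. The coarea computation in §4 is Cheeger's [Ch], and the function that we integrate is due to Patterson and Sullivan. No result of [LS] is used.

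## 2. Background

We quote two classical theorems, on which [LS] also depends.

**Birman–Series [BS].** *The pairs of endpoints of lifts of simple geodesics form a subset of $S^1\times S^1$ of Hausdorff dimension $0$.* In particular, the set $E\subset S^1$ of all such endpoints has dimension $0$.

**Patterson–Sullivan [Pa, Su].** *Let $G$ be a finitely generated non-elementary Fuchsian group without parabolics, with limit set $\Lambda$. There are $\delta>0$ and a finite measure $\mu$ on $\Lambda$ such that $\mu(B(\xi,\rho))\asymp\rho^\delta$ for $\xi\in\Lambda$ and $0<\rho\le1$, and such that the function*
$$u(z)=\int_\Lambda P(z,\xi)^\delta\,d\mu(\xi),\qquad P(z,\xi)=\frac{1-|z|^2}{|z-\xi|^2},$$
*on the disc model is $G$-invariant.*

We also use elementary facts on Fuchsian groups [Be] and laminations [CB], the Anosov closing lemma, and the fact that a primitive closed geodesic minimizes self-intersection in its free homotopy class [FHS].

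The closure of a simple geodesic is a geodesic lamination, and every lamination contains a minimal one. Since crossing is an open condition,
$$g\subset\mathbb X\iff g\text{ is a leaf of, or is disjoint from, some minimal lamination.}\tag{1}$$
As minimal laminations carry transverse measures, $\mathbb X$ is the set defined in [LS].

A *region* of a lamination is a component $U$ of the complement of its preimage in $\mathbb H$. The closure of $U$ is the convex hull of its ideal boundary $\partial_\infty U$. The components of $S^1\setminus\partial_\infty U$ are the *gaps* of $U$, and each is spanned by a boundary leaf. If the lamination is a simple closed geodesic, then $\partial_\infty U$ is a Cantor set, namely the limit set of the stabilizer of $U$.

We write $b^+$ and $b^-$ for the attracting and repelling fixed points of $b\in\Gamma\setminus\{1\}$.

## 3. Proof of (a) and (b)

### Superlinear $f$

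Let $a\in\Gamma$ represent a non-separating simple closed geodesic $\eta$. Algebraic intersection with $\eta$ is a surjection $\chi:\Gamma\to\mathbb Z$ with $\chi(a)=0$. Its kernel is a nontrivial normal subgroup, so all its orbits in $S^1$ are dense. Hence the pairs
$$(x,y)=(pa^+,qa^-),\qquad \chi(p)=1,\quad\chi(q)=0,\quad x\ne y,$$
are dense in $S^1\times S^1$. It suffices to show that the geodesic joining such a pair projects into $X_f$.

The element $w_n=pa^nq^{-1}$ is primitive, since $\chi(w_n)=1$. We have $w_n\to x$ locally uniformly off $y$, and $w_n^{-1}\to y$ locally uniformly off $x$. So the axis of $w_n$ converges to the geodesic from $y$ to $x$. In particular, for a fixed $o\in\mathbb H$, the corresponding closed geodesic $\gamma_n$ has length
$$\ell(\gamma_n)=d(o,w_no)+O(1)=n\,\ell(\eta)+O(1).$$

Represent $q^{-1}p$ by a generic loop, based on $\eta$, that meets a thin collar of $\eta$ in finitely many radial segments. Replace the segment through the base point by an embedded spiral making $n$ turns. The resulting curve is homotopic to $\gamma_n$ and has $O(n)$ double points.

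For large $t$, take the least $n$ with $\ell(\gamma_n)\ge t$. Then $n=O(t)$, so $i(\gamma_n,\gamma_n)\le Bt$ with $B$ independent of $t$. There are arbitrarily large $t$ with $Bt\le f(t)\le f(\ell(\gamma_n))$. Thus infinitely many $\gamma_n$ are $f$-simple, which proves (a). ∎

### Sublinear $f$: the inclusion $X_f\subset\mathbb X$

Let $g\subset X_f$. Choose $f$-simple geodesics $\gamma_n$, of lengths $L_n\to\infty$, with tangent lines converging to a tangent line of $g$. At most $2f(L_n)$ parameter values of $\gamma_n$ belong to self-crossings. So $\gamma_n$ has an open subarc $\sigma_n$ that no part of $\gamma_n$ crosses, of length at least
$$\frac{L_n}{2f(L_n)+1}\longrightarrow\infty .$$
Along a subsequence, the arcs $\sigma_n$, centred at their midpoints, converge to a complete geodesic $\sigma$. Since crossing is an open condition, $\sigma$ crosses neither itself nor $g$. Hence $g\subset\mathbb X$. ∎

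### Unbounded $f$: the inclusion $\mathbb X\subset X_f$

**Lemma 1.** *Let $f$ be unbounded and let $U$ be a region of a simple closed geodesic $\eta$. Every geodesic with both endpoints in $\partial_\infty U$ projects into $X_f$. In particular, $\eta\subset X_f$.*

*Proof.* Every neighbourhood of a point of the Cantor set $\partial_\infty U$ contains a gap, and $X_f$ is closed. So it suffices to show that, for distinct gaps $J$ and $J'$, some geodesic from $\overline{J'}$ to $\overline J$ projects into $X_f$.

Axes are dense, so we can choose a primitive $b\in\Gamma$ with $b^-\in J'$ and $b^+\in J$. Lift the Dehn twist about $\eta$ to a homeomorphism $\varphi$ of the closed disc that fixes $\partial_\infty U$ pointwise. The primitive elements $\varphi^nb\varphi^{-n}\in\Gamma$ define closed geodesics $\beta_n$, all with the same self-intersection number. Their axes join $\varphi^n(b^-)\in J'$ to $\varphi^n(b^+)\in J$, so they all meet one compact set.

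These axes are distinct. Indeed, let $U'$ be the region across the leaf spanning $J$. On $\partial_\infty U'$, the map $\varphi$ agrees with a generator $a$ of the stabilizer of that leaf. The axis of $b$ enters $U'$ and, by periodicity, leaves it again. So $b^+$ lies in a gap $K$ of $U'$ with $\overline K\subset J$. The points $\varphi^n(b^+)$ then lie in the pairwise disjoint gaps $a^nK$.

Only finitely many axes of bounded translation length meet a compact set. Hence $\ell(\beta_n)\to\infty$, and $\beta_n$ is $f$-simple for large $n$. Any limit of the axes is the required geodesic. ∎

The next fact is standard, and we include a proof for completeness.

**Lemma 2.** *Every neighbourhood in $PT\Sigma$ of a minimal lamination $\lambda$ contains a simple closed geodesic.*

*Proof.* Assume that $\lambda$ is not itself a closed geodesic. Take a short geodesic arc $\tau$ that is perpendicular to a leaf at its midpoint $x_0$. Follow that leaf, and let $x_1,x_2,\dots$ be its successive returns to $\tau$. They are distinct, and by minimality they accumulate at $x_0$. So they do not form a monotone sequence in $\tau$.

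If two consecutive crossings $x_i,x_{i+1}$ have the same direction, put $j=i+1$. Otherwise the directions alternate. In that case choose $i$ with $x_{i+1}$ not between $x_i$ and $x_{i+2}$, and put $j=i+2$.

In both cases the leaf segment from $x_i$ to $x_j$, closed up along $\tau$, is a simple closed curve. Its length is at least $s$, because a geodesic bigon is not contractible. Leaves meet the short arc $\tau$ almost perpendicularly, so the initial and final unit tangent vectors of the segment are close. By the closing lemma, the curve is homotopic to a closed geodesic near the segment. This geodesic is simple because the curve is. ∎

Now let $g\subset\mathbb X$, and take a minimal lamination $\lambda$ as in (1). By Lemmas 1 and 2, the closed set $X_f$ meets $\lambda$. It therefore contains a leaf, and by minimality all of $\lambda$.

It remains to treat $g$ disjoint from $\lambda$. Fix a unit speed lift $\tilde g$ and $T>0$. Lemma 2 gives a simple closed geodesic missing $g([-T,T])$, so $\tilde g([-T,T])$ lies in one of its regions $U$. The perpendiculars to $\tilde g$ at $\tilde g(\pm T)$ cut off two arcs of $S^1$ around the endpoints of $\tilde g$. Both arcs meet $\partial_\infty U$, because $U$ is the interior of the convex hull of $\partial_\infty U$. By Lemma 1, some geodesic joining these arcs projects into $X_f$. As $T\to\infty$ these geodesics converge to $\tilde g$. Hence $g\subset X_f$, which completes the proof of (b). ∎

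## 4. The dimension for one subgroup

We write $|\cdot|$ for the area of a domain or the length of a curve.

Let $G<\Gamma$ be finitely generated and non-elementary, with limit set $\Lambda\ne S^1$. The surface $M=G\backslash\mathbb H$ consists of a compact convex core $N$ and finitely many funnels. On a funnel the metric is $dr^2+\cosh^2r\,d\theta^2$, where $r$ is the distance to $N$.

Let $Y_G\subset PT\Sigma$ be the projection of the union of the geodesics with both endpoints in $\Lambda$. Take $\delta,\mu,u$ as in §2. The two endpoints and time are smooth local coordinates on $PT\mathbb H$. The measure $\mu\times\mu\times dt$ gives mass $\asymp\rho^{1+2\delta}$ to small balls of radius $\rho$ in $\Lambda\times\Lambda\times\mathbb R$. Hence
$$\dim Y_G=1+2\delta.\tag{2}$$
In the upper half-plane with $\xi=\infty$, the kernel $P(\cdot,\xi)$ is a constant multiple of $\operatorname{Im}z$. So the positive function $u$ on $M$ satisfies
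$$\Delta u=-\delta(1-\delta)u,\qquad|\nabla u|\le\delta u.\tag{3}$$

**Proposition 3.** $\ \dim Y_G\ge3-2|\partial N|/|N|$.

*Proof.* By (3), $-\Delta\log u=\delta(1-\delta)+|\nabla\log u|^2$ and $|\nabla\log u|\le\delta$. The divergence theorem gives
$$\delta(1-\delta)|N|\le-\int_N\Delta\log u\le\delta\,|\partial N| .$$
Divide by $\delta|N|$ and use (2). ∎

**Lemma 4.** *Suppose $|N|\le V$, and let $A\subset M$ be compact with smooth boundary. Then $|A|\le V+|\partial A|$. If $|\partial A|<s$, then $|A|\le|\partial A|$. Consequently*
$$|\partial A|\ge h|A|,\qquad\text{where } h=\frac{s}{V+s}.$$

*Proof.* Consider the Lipschitz vector field equal to $0$ on $N$ and to $\tanh r\,\partial_r$ on the funnels. It has norm at most $1$, and its divergence on the funnels is $1$. Thus $|A\setminus N|\le|\partial A|$, which gives the first inequality.

If $|\partial A|<s$, every component of $\partial A$ is contractible, since $M$ covers $\Sigma$. So each bounds a disc. The complement of the union of these discs is connected, unbounded and disjoint from $\partial A$, so it misses $A$. The discs therefore cover $A$. Each lifts to $\mathbb H$, where area is at most perimeter. This gives the second inequality.

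Finally, if $|\partial A|\ge s$, the first inequality gives $|A|\le(V/s+1)|\partial A|$. ∎

**Proposition 5.** *If $|N|\le V$, then $\dim Y_G\le2+\sqrt{1-h^2}$.*

*Proof.* By (2) we may assume $\delta>1/2$. Let $z\in\mathbb H$ be at distance $r>0$ from the convex hull of $\Lambda$, with nearest point $z'$. For $\xi\in\Lambda$, the angle $\psi$ at $z'$ between $z$ and $\xi$ is at least $\pi/2$. Therefore
$$\frac{P(z,\xi)}{P(z',\xi)}=\frac1{\cosh r-\sinh r\cos\psi}\le\frac1{\cosh r}.$$
Since $N$ is compact, $u$ and $|\nabla u|$ are $O(e^{-\delta r})$. The curves at distance $r$ from $N$ have length $O(e^r)$, and $2\delta>1$. So $u\in L^2(M)$, and integration by parts leaves no boundary term at infinity:
$$\int_M|\nabla u|^2=\delta(1-\delta)\int_Mu^2.\tag{4}$$
For almost every $t>0$, the set $A_t=\{u^2\ge t\}$ is compact with smooth boundary. Lemma 4, the coarea formula, Cauchy–Schwarz and (4) give
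$$h\int_Mu^2=h\int_0^\infty|A_t|\,dt\le\int_0^\infty|\partial A_t|\,dt=\int_M2u|\nabla u|\le2\sqrt{\delta(1-\delta)}\int_Mu^2 .$$
Thus $h^2\le4\delta(1-\delta)=1-(2\delta-1)^2$. Now use (2). ∎

## 5. Proof of (c)

The surface $\Sigma$ contains an embedded open disc of radius $s/2$, so $\pi s^2/4\le V$. Since $V\ge4\pi$, we get $s\le V/\pi<V/3$. In particular, $3-4s/V>1$ and $h\ge3s/(4V)$.

**Lower bound.** Cut $\Sigma$ along a shortest closed geodesic $\eta$, which is simple. The one or two pieces have total area $V$ and total boundary length $2s$. So one piece $N$ has $|\partial N|/|N|\le2s/V$. It is the convex core for $G=\pi_1(N)$. Geodesics in $Y_G$ do not cross $\eta$, so $Y_G\subset\mathbb X$. Proposition 3 gives $\dim\mathbb X\ge3-4s/V$.

**Upper bound.** The geodesics having a lift with an endpoint in $E$ form a set of dimension at most $\dim(E\times S^1\times\mathbb R)=2$. The closed geodesics form a set of dimension $1$. Let $g\subset\mathbb X$ be of neither kind. By (1), a lift $\tilde g$ lies in a region $U$ of some lamination. Let $G$ be the stabilizer of $U$ in $\Gamma$, and let $\Lambda$ be its limit set, possibly empty. The quotient $G\backslash U$ embeds in $\Sigma$, so it has area at most $V$.

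*Both endpoints of $\tilde g$ lie in $\Lambda$.* Suppose that an endpoint $\xi$ does not. Then $\xi$ has a half-plane neighbourhood $D$ that is disjoint from its translates by $G\setminus\{1\}$, so $|U\cap D|\le V$. Any $k$ points of $\partial_\infty U$ in the ideal boundary of $D$ span an ideal polygon of area $(k-2)\pi$, whose interior lies in $U\cap D$. So there are only finitely many such points, and $\xi$ is isolated in $\partial_\infty U$. It is therefore an endpoint of a gap, and hence of a leaf. This contradicts $\xi\notin E$.

Since $g$ is not closed, $G$ is non-elementary. Since $\Lambda\subset\partial_\infty U$, we have $\Lambda\ne S^1$, and the convex core has area at most $V$. A non-elementary Fuchsian group whose convex core has finite area is finitely generated [Be, Theorem 10.1.2]. So $g\subset Y_G$ for a group $G$ to which Proposition 5 applies.

The group $\Gamma$ has only countably many finitely generated subgroups. Hence
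$$\dim\mathbb X\le2+\sqrt{1-h^2}\le3-\frac{h^2}2\le3-\frac9{32}\Big(\frac sV\Big)^2\le3-\frac14\Big(\frac sV\Big)^2 .$$
This completes the proof of the theorem. ∎

## Appendix: the numerical upper bound stated in [LS]

This appendix is not needed for the theorem. A remark in the introduction of the arXiv version of [LS] states that, if $x=s/V\le1/10$, then
$$\dim\mathbb X\le2+\sqrt{1-\frac{4x^2}{1+4x^2}} .$$
We recover this by inserting a weight in the last step of Proposition 5, as in the usual proof of Hardy inequalities. By (2) and §5, it suffices to show there that $\delta(1-\delta)\ge x^2/(1+4x^2)$.

Put $\kappa=\tan(1+x)\in(1,2)$, and define continuous functions $I$ and $w$ as follows.

| Range | $I(a)$ | $w(a)$ | $w'-(w/I)^2$ |
|---|---|---|---|
| $0<a\le s$ | $a$ | $sx\tan(a/V)$ | $\ge x^2(1-\tan^2x)$ |
| $s\le a\le V+s$ | $s$ | $sx\tan(a/V)$ | $=x^2$ |
| $a\ge V+s$ | $a-V$ | $\kappa x(a-V)$ | $=\kappa x(1-\kappa x)$ |

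Each entry in the last column is at least $x^2(1-2x^2)\ge x^2/(1+4x^2)$. Lemma 4 says that $|\partial A|\ge I(|A|)$.

Let $a(t)=|\{u>t\}|$ and $\alpha=a\circ u$. The function $u$ is real-analytic and nonconstant, so its level sets have area zero. Hence $\alpha$ sends area to Lebesgue measure on $(0,\infty)$, and $\int_{\{u>t\}}w'(\alpha)=w(a(t))$. The coarea formula now gives
$$\int_Mu^2w'(\alpha)=\int_0^{\max u}2t\,w(a(t))\,dt\le\int_M2u|\nabla u|\,\frac{w(\alpha)}{I(\alpha)}\le\int_M|\nabla u|^2+\int_Mu^2\,\frac{w(\alpha)^2}{I(\alpha)^2}.$$
All these integrals are finite, since $w'$ and $w/I$ are bounded. The claim follows from (4) and the table. ∎
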